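\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\sE{\mathcal{E}}
\def\sF{\mathcal{F}}
\def\sQ{\mathcal{Q}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\bP{\mathbb{P}}
\def\bE{\mathbb{E}}
\def\eps{\varepsilon}

\begin{document}

\title[A short proof of the convergence of resistances]{A short proof of the convergence of resistances on generalized Sierpi\'nski carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao and Chen proved that the renormalized resistances of the domains approximating a generalized Sierpi\'nski carpet converge, together with the reflected Brownian motions and their Dirichlet forms. We give a short proof, for every such carpet, that needs no trace theorems and no energy measures.
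\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

We write $\N:=\{1,2,\dots\}$, and $|x|:=\max_i|x_i|$ for $x\in\R^d$. In Donsker's theorem, time is rescaled by an exact power of the length scale and the whole sequence of processes converges. On a generalized Sierpi\'nski carpet (GSC), the corresponding statement concerns reflected Brownian motions on the approximating domains. It was proved by Cao and Chen \cite{CC}. The purpose of this paper is to give a simpler proof.

We begin with the setting of \cite{BB4,BBKT}. Fix integers $d\geq2$ and $L\geq3$, and let $F_0:=[0,1]^d$. For $k\geq0$, let $\sQ_k$ be the family of closed cubes of side $L^{-k}$ with vertices in $L^{-k}\Z^d$. For $Q\in\sQ_k$, let $\Psi_Q$ be the map of the form $x\mapsto L^{-k}x+b$ that takes $F_0$ onto $Q$. Let $F_1\subsetneq F_0$ be a union of $m$ cubes of $\sQ_1$ with the following properties.
\begin{enumerate}[label={(SC\arabic*)}]
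\item Every isometry of $F_0$ maps $F_1$ onto itself.
\item $F_1$ has connected interior.
\item If $k\geq1$ and a cube $B\subset F_0$ is made of $2^d$ cubes of $\sQ_k$, then the interior of $F_1\cap B$ is empty or connected.
\item $[0,1]\times\{0\}^{d-1}\subset F_1$.
\end{enumerate}
Put $F_{n+1}:=\bigcup_{Q\in\sQ_1,\,Q\subset F_1}\Psi_Q(F_n)$. The GSC is $F:=\bigcap_nF_n$, and its dimension is $d_f:=\log m/\log L$. The set $F_k$ consists of $m^k$ cubes of $\sQ_k$. We call them \emph{$k$-cells} and denote their collection by $\sQ_k(F)$. The normalized Lebesgue measures $\mu_n$ on $F_n$ converge weakly to the normalized Hausdorff measure $\mu$ on $F$. Under $\mu$, and under $\mu_n$ for $n\geq k$, every $k$-cell has mass $m^{-k}$ and its boundary has mass zero.

Let $\rho$ be the resistance scaling factor of $F$ (see \cite{BB2,Mc}), and set
\[
\theta:=m\rho,\qquad d_w:=\log\theta/\log L .
\]
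Let $X^{(n)}$ be normally reflected Brownian motion on $F_n$, run at speed $(\theta/L^2)^n$. Its Dirichlet form on $L^2(F_n;\mu_n)$ is
\[
\sE^{(n)}(f):=\frac12\Big(\frac{\theta}{L^2}\Big)^n\int_{F_n}\nabla f\cdot\nabla f\,d\mu_n,\qquad f\in W^{1,2}(F_n).
\]

Barlow and Bass \cite{BB1,BB4} constructed diffusions on $F$ as subsequential limits of $X^{(n)}$, and estimated their heat kernels in \cite{BB3,BB4}. Kusuoka and Zhou \cite{KZ} gave a construction through graphs. Barlow, Bass, Kumagai and Teplyaev \cite{BBKT} showed that all these diffusions agree up to a linear change of time. Let $X$ be the one that, started at the origin, takes mean time $1$ to reach a face of $F_0$ not containing the origin. Let $(\sE,\sF)$ be its Dirichlet form on $L^2(F;\mu)$. The uniqueness theorem leaves open whether the speed of the limit depends on the subsequence. The three theorems below, all due to Cao and Chen and numbered as in \cite{CC}, settle this.

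\begin{theorem}\label{T:1.1}
There is $c_0\in(0,\infty)$ such that, whenever $x_n\in F_n$ and $x_n\to x\in F$, the process $X^{(n)}$ started at $x_n$ converges in law to $(X_{t/c_0})_{t\geq0}$ started at $x$. The convergence is in $C([0,\infty);\R^d)$ with the topology of locally uniform convergence.
\end{theorem}

\begin{definition}\label{D:1.2}
A sequence $(\alpha_n)_{n\geq0}$ is \emph{normalizing} if $0<\inf_n\alpha_n\leq\sup_n\alpha_n<\infty$ and, whenever $x_n\in F_n$ and $x_n\to x\in F$, the process $(X^{(n)}_{\alpha_nt})_{t\geq0}$ started at $x_n$ converges in law to $X$ started at $x$.
\end{definition}

Such sequences exist by \cite[Remark 5.4]{BBKT}; see also Lemma \ref{L:normal}.

\begin{theorem}\label{T:1.3}
Every normalizing sequence converges to $c_0$, and $\sE^{(n)}$ converges to $c_0^{-1}\sE$ in the sense of Mosco (Definition \ref{D:mosco}).
\end{theorem}

Call a function on $F_n$ or on $F$ \emph{admissible} if it is continuous, has finite energy, and equals $0$ where $x_1=0$ and $1$ where $x_1=1$. The effective resistances between opposite faces are given by
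\[
R_n^{-1}:=\inf\{\sE^{(n)}(f):f\text{ admissible on }F_n\},\qquad
R^{-1}:=\inf\{\sE(f):f\text{ admissible on }F\}.
\]
Barlow and Bass \cite[Problem 1]{BB2} asked whether $R_n$ converges.

\begin{theorem}\label{T:1.4}
We have $\lim_{n\to\infty}R_n=c_0R\in(0,\infty)$.
\end{theorem}

The main step is to show that a normalizing sequence converges. We take from \cite{CC} both this reduction and the plan of carrying a one-sided energy bound from one level to all much higher levels. In \cite{CC} the plan is carried out by gluing harmonic functions along the faces of cells. Controlling the cost of the gluing takes trace and extension theorems for Besov spaces on the faces, approximation of harmonic functions with prescribed boundary averages, and a decay estimate for energy measures near the faces. To our knowledge this has been the only proof, and its techniques are used again for anisotropic diffusions in \cite{CCQ}.

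We avoid gluing by working with $t^{-1}(f-P_tf,f)$ in place of the Dirichlet form, where $P_t$ is the semigroup. This quantity is finite for step functions, and for them it depends only on the transition probabilities between cells. Up to scaling, only finitely many configurations occur within a given number of cells of a given cell. Hence weak convergence at one fixed scale controls these probabilities at all smaller scales at once (Proposition \ref{P:key}). This bounds $t^{-1}(f-P_tf,f)$ for a very small $t$, with an almost sharp constant. Since the quantity decreases in $t$, the bound passes to times of order one with no further loss. For the resistances we need one more estimate, which comes from a reflection (Lemma \ref{L:bdry}).

The results on carpets that we quote are collected in Theorem \ref{T:known}. They come from \cite{BB1,BB4,BBKT} and are also the starting point of \cite{CC}. No result of \cite{CC} is used.

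Section \ref{sec2} states these results and draws some standard consequences. Section \ref{sec3} compares the transition probabilities. The three theorems are proved in Section \ref{sec4}.

\section{Dirichlet forms and semigroups on GSCs}\label{sec2}

Let $\bP^{(n)}_x$ and $\bP_x$ be the laws of $X^{(n)}$ and $X$ started at $x$, and let $\omega$ be the coordinate process on $C([0,\infty);\R^d)$. We omit the subscript when the initial law is $\mu_n$, respectively $\mu$. The semigroups are denoted by $P^{(n)}_t$ and $P_t$. A Dirichlet form is set equal to $+\infty$ off its domain.

\subsection{Known results}

Each $X^{(n)}$ is a conservative, irreducible, symmetric Feller diffusion. We use two more standard properties of reflected Brownian motion. It commutes with similarities of $\R^d$, under Brownian scaling of time. It is also \emph{local}: its law up to the exit time from an open set $U\subset\R^d$ depends on the domain only through the part of the domain inside $U$.

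\begin{theorem}[\cite{BB1,BB4,BBKT}]\label{T:known}
\leavevmode
\begin{enumerate}[\rm(a)]
\item The family $\{\bP^{(n)}_x:n\geq0,\ x\in F_n\}$ is tight.
\item Every subsequence of $\N$ has a further subsequence along which the following holds for some $a\in(0,\infty)$. Whenever $x_n\in F_n$ and $x_n\to x\in F$, the process $X^{(n)}$ started at $x_n$ converges in law to $(X_{t/a})_{t\geq0}$ started at $x$.
\item The form $(\sE,\sF)$ is regular. The process $X$ is conservative, Feller and strong Feller. It has a transition density with respect to $\mu$, and for some $c>0$,
\[
p_t(x,y)\geq c\,t^{-d_f/d_w}\qquad\text{if }0<t\leq1\text{ and }|x-y|\leq t^{1/d_w}.
\]
\end{enumerate}
\end{theorem}

Part (a) and the existence of subsequential limits are the construction of \cite{BB1,BB4}; see \cite[Section 3.1]{BBKT} for compact carpets in all dimensions. Moving starting points are allowed because the resolvents in that construction are equicontinuous and converge uniformly. The limits are identified by \cite[Proposition 1.1 and Theorem 1.2]{BBKT}, which also give regularity and conservativeness. The rest of (c) follows from the heat kernel estimates in \cite[Theorem 1.3]{BB4} and \cite[Theorem 4.30 and Remark 4.33]{BBKT}.

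\subsection{Energy at a fixed time}

For $t>0$ and $u\in L^2(F;\mu)$, put
\[
D_t(u):=(u-P_tu,u)_{L^2(\mu)}=\tfrac12\,\bE\big[(u(\omega_t)-u(\omega_0))^2\big],
\]
and define $D^{(n)}_t$ in the same way from $X^{(n)}$. We have $D_t(u)=\int_{[0,\infty)}(1-e^{-\lambda t})\,\nu_u(d\lambda)$, where $\nu_u$ is the spectral measure of $u$. This gives the following classical facts (cf.\ \cite[Lemma 1.3.4]{FOT}), which hold equally for $D^{(n)}_t$.
\begin{enumerate}[label={(D\arabic*)}]
\item $D_t^{1/2}$ is a seminorm, and $D_t(u)\leq\|u\|_{L^2}^2$.
\item $D_t(u)$ is nondecreasing in $t$, while $D_t(u)/t$ is nonincreasing and tends to $\sE(u)$ as $t\downarrow0$. In particular, $D_{t'}(u)\leq\max\{1,t'/t\}\,D_t(u)$.
\item $\sE(P_tu)\leq D_t(u)/t\leq\sE(u)$.
\end{enumerate}
Since $p_1\geq c$ on $F\times F$, every $u$ that is not $\mu$-a.e.\ constant has $D_1(u)>0$. For such $u$, it follows that $\sE(u)>0$ and that $D_t(u)$ is strictly increasing in $t$.

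Since $\mu_n\to\mu$ weakly, convergence in law from every convergent sequence of starting points implies convergence in law of the stationary processes.

\begin{lemma}\label{L:normal}
A normalizing sequence exists.
\end{lemma}

\begin{proof}
Let $g(x):=x_1$ and $\alpha_n:=\inf\{t>0:D^{(n)}_t(g)>D_1(g)\}$. Along a subsequence as in Theorem \ref{T:known}(b), $D^{(n)}_t(g)\to D_{t/a}(g)$ for every $t$. The limit is strictly increasing in $t$, so $\alpha_n\to a$, and the convergence in Definition \ref{D:1.2} holds along this subsequence. Every subsequence contains one of this kind. Hence $(\alpha_n)$ is normalizing, after finitely many terms are changed if necessary.
\end{proof}

From now on, $(\alpha_n)$ is an arbitrary normalizing sequence and $A:=\sup_n\alpha_n$. Let $t>0$, and let $\Phi$ be a bounded Borel function on $F_0\times F_0$. Suppose that, for some $k$, it is continuous at every pair of points lying off the boundaries of the $k$-cells. Since $\mu$ does not charge these boundaries,
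\begin{equation}\label{e:stat}
\lim_{n\to\infty}\bE^{(n)}\big[\Phi(\omega_0,\omega_{\alpha_nt})\big]=\bE\big[\Phi(\omega_0,\omega_t)\big].
\end{equation}
In particular, $D^{(n)}_{\alpha_nt}(u)\to D_t(u)$ if $u\in C(F_0)$, or if $u$ is constant inside each $k$-cell.

For $Q\in\sQ_k$ and $z\in\Z^d$, write $Q_z:=Q+L^{-k}z$. For $f\in L^2(F;\mu)$, let $[f]_Q$ be the $\mu$-average of $f$ over the cell $Q$. Let $f^{[k]}$ be the step function on $F_k$ that equals $[f]_Q$ inside each $k$-cell $Q$. We regard it as an element of $L^2(\mu)$ and of every $L^2(\mu_n)$ with $n\geq k$. The next lemma is the easy half of the well-known description of $\sF$ as a Besov space; cf.\ \cite[Theorem 4.2]{GHL}.

\begin{lemma}\label{L:avg}
There is a constant $C$, depending only on $F$, such that for all $f\in\sF$, $k\geq0$ and $z\in\Z^d$,
\begin{align}
\|f-f^{[k]}\|_{L^2(\mu)}^2&\leq C\theta^{-k}\sE(f),\label{e:avg1}\\
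m^{-k}\sum_{Q:\ Q,Q_z\in\sQ_k(F)}\big([f]_Q-[f]_{Q_z}\big)^2&\leq C(1+|z|)^{d_f+d_w}\theta^{-k}\sE(f).\label{e:avg2}
\end{align}
\end{lemma}

\begin{proof}
For $0<r\leq1$, Theorem \ref{T:known}(c) with $t=r^{d_w}$ gives
\[
I(r):=\iint_{|x-y|\leq r}(f(x)-f(y))^2\,\mu(dx)\mu(dy)\leq\frac2c\,r^{d_f}D_{r^{d_w}}(f)\leq\frac2c\,r^{d_f+d_w}\sE(f).
\]
The final bound also holds for $r>1$, because then $I(r)=I(1)$. By Jensen's inequality, the left sides of \eqref{e:avg1} and \eqref{e:avg2} are at most $m^kI(L^{-k})$ and $m^kI((1+|z|)L^{-k})$, respectively. Since $L^{d_f+d_w}=m\theta$, we may take $C=2/c$.
\end{proof}

\subsection{Convergence of forms}

We use the notions of Kuwae and Shioya \cite{KS}, in the form given for carpets in \cite{CC,CCQ}.

\begin{definition}\label{D:mosco}
Let $f_n\in L^2(F_n;\mu_n)$ and $f\in L^2(F;\mu)$. We say that $f_n\to f$ \emph{strongly} if there are $G_l\in C(F_0)$ with $G_l\to f$ in $L^2(\mu)$ and $\lim_l\limsup_n\|f_n-G_l\|_{L^2(\mu_n)}=0$. We say that $f_n\to f$ \emph{weakly} if $(f_n,g_n)_{L^2(\mu_n)}\to(f,g)_{L^2(\mu)}$ whenever $g_n\to g$ strongly. Forms $\mathcal A_n$ on $L^2(\mu_n)$ converge to a form $\mathcal A$ on $L^2(\mu)$ \emph{in the sense of Mosco} if
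\begin{enumerate}[label={(M\arabic*)}]
\item $\liminf_n\mathcal A_n(f_n)\geq\mathcal A(f)$ whenever $f_n\to f$ weakly;
\item every $f\in L^2(\mu)$ is the strong limit of some $f_n$ with $\limsup_n\mathcal A_n(f_n)\leq\mathcal A(f)$.
\end{enumerate}
\end{definition}

Let $g\in C(F_0)$ and $t>0$, and let $G\in C(F_0)$ be any extension of $P_tg$. Then
\begin{equation}\label{e:semi}
\lim_{n\to\infty}\,\sup_{F_n}\big|P^{(n)}_{\alpha_nt}g-G\big|=0
\qquad\text{and}\qquad
\limsup_{n\to\infty}\alpha_n\sE^{(n)}\big(P^{(n)}_{\alpha_nt}g\big)\leq\frac{D_t(g)}t .
\end{equation}
The first relation follows from Definition \ref{D:1.2} and compactness, and the second from (D3) and \eqref{e:stat}. It is a general fact that convergence of semigroups implies Mosco convergence; see \cite{Mo} and \cite[Theorem 2.4]{KS}. We include the short argument for our case.

\begin{lemma}\label{L:mosco}
The forms $\alpha_n\sE^{(n)}$ converge to $\sE$ in the sense of Mosco, and {\rm(M1)} also holds along subsequences.
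\end{lemma}

\begin{proof}
Let $f_n\to f$ weakly, possibly along a subsequence, and let $g\in C(F_0)$ and $t>0$. Expanding $D^{(n)}_{\alpha_nt}(f_n-g)\geq0$ and using \eqref{e:semi}, we get
\[
t\alpha_n\sE^{(n)}(f_n)\geq D^{(n)}_{\alpha_nt}(f_n)\geq\big(2f_n-g,\,g-P^{(n)}_{\alpha_nt}g\big)_{L^2(\mu_n)}\longrightarrow(2f-g,\,g-P_tg)_{L^2(\mu)}.
\]
Letting $g\to f$ in $L^2(\mu)$ gives $\liminf_n\alpha_n\sE^{(n)}(f_n)\geq D_t(f)/t$. Letting $t\downarrow0$ gives (M1).

For (M2), choose $g_i\in C(F_0)$ with $\|g_i-f\|_{L^2(\mu)}\leq1/i$. Let $G_i\in C(F_0)$ extend $P_{1/i}g_i$, so that $G_i\to f$ in $L^2(\mu)$. By \eqref{e:semi}, (D1) and (D3), the functions $u_{n,i}:=P^{(n)}_{\alpha_n/i}g_i$ satisfy
\begin{align*}
\alpha_n\sE^{(n)}(u_{n,i})&\leq\big(\sE(f)^{1/2}+i^{-1/2}\big)^2+1/i,\\
\|u_{n,i}-G_l\|_{L^2(\mu_n)}&\leq\|G_i-G_l\|_{L^2(\mu)}+1/i\qquad(1\leq l\leq i)
\end{align*}
for all $n\geq n_i$, where $n_1<n_2<\cdots$. Take $f_n:=u_{n,i}$ for $n_i\leq n<n_{i+1}$.
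\end{proof}

\section{Transition probabilities between cells}\label{sec3}

For $n,k\geq0$, $Q\in\sQ_k(F)$, $z\in\Z^d$ and $a>0$, define
\[
p^n_a(Q,z):=\bP^{(n+k)}\big(\omega_{a\theta^{-k}}\in Q_z\bigm|\omega_0\in Q\big).
\]
Here $n$ counts the stages of the construction below the scale of $Q$, and $a$ is time measured in the unit natural to $Q$. The point of the next proposition is that $n_0$ does not depend on $k$.

\begin{proposition}\label{P:key}
There is $q\in(0,1)$, depending only on $F$, with the following property. For all $s,\eta>0$ there are integers $j,n_0\geq0$ such that
\[
\big|p^{n}_{s\alpha_{n+j}}(Q,z)-p^{n'}_{s\alpha_{n'+j}}(Q,z)\big|\leq\min\big\{\eta,\ e^{As}q^{|z|-1}\big\}
\]
for all $n,n'\geq n_0$, $k\geq j$, $Q\in\sQ_k(F)$ and $z\in\Z^d$.
\end{proposition}

We prove this after two lemmas.

\subsection{Local patterns}

For $r\in\N$, the \emph{$r$-pattern} of a $k$-cell $Q$ is the set
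\[
\{z\in\Z^d:\ |z|\leq r,\ Q_z\in\sQ_k(F)\}.
\]
Consider the magnified process
\[
Y^{n,Q}_t:=\Psi_Q^{-1}\big(X^{(n+k)}_{\theta^{-k}t}\big),\qquad t\geq0.
\]
Note that $p^n_a(Q,z)$ is the probability that $Y^{n,Q}_a\in F_0+z$ when $Y^{n,Q}_0$ has law $\mu_n$.

\begin{lemma}\label{L:pattern}
Let $r\in\N$.
\begin{enumerate}[\rm(a)]
\item The law of $Y^{n,Q}$, started at a point of $F_n$ and stopped on leaving $(-r,r+1)^d$, depends only on $n$, the starting point and the $r$-pattern of $Q$.
\item There is an integer $j(r)$ such that the set of $r$-patterns of $k$-cells is the same for all $k\geq j(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The process $Y^{n,Q}$ is reflected Brownian motion on $\bigcup_{z:\,Q_z\in\sQ_k(F)}(F_n+z)$, run at speed $L^{2k}\theta^{-k}(\theta/L^2)^{n+k}=(\theta/L^2)^n$. Only the sets $F_n+z$ with $|z|\leq r$ meet $(-r,r+1)^d$. So the claim follows from locality.

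(b) There are finitely many possible $r$-patterns. It is therefore enough to show, for $L^k\geq2r+1$, that the pattern of a $k$-cell $Q$ is also the pattern of some $(k+1)$-cell.

The block $\bigcup_{|z|\leq r}Q_z$ has side at most $1$, so it cannot extend beyond two opposite faces of $F_0$. Choose a vertex $v$ of $F_0$ that lies on every face beyond which the block extends, and let $H(x):=v+(x-v)/L$. The corner cube $H(F_0)$ is a $1$-cell, by (SC1) and (SC4). Let $|z|\leq r$. If $Q_z\subset F_0$, then $Q_z$ is a $k$-cell exactly when $H(Q_z)$ is a $(k+1)$-cell. Otherwise $Q_z$ and $H(Q_z)$ both lie beyond a face containing $v$, and neither is a cell. Thus $H(Q)$ has the same $r$-pattern as $Q$.
\end{proof}

\subsection{A displacement estimate}

Estimates of the following kind, and their proof by chaining exit times, go back to \cite{BB1}. We need only a crude one, which follows from tightness.

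\begin{lemma}\label{L:tail}
There is $q\in(0,1)$ such that for all $n\geq0$, $k\geq j(1)$, $x\in F_{n+k}$, $a>0$ and $r\in\N$,
\[
\bP^{(n+k)}_x\Big(\max_{t\leq a\theta^{-k}}|\omega_t-x|\geq rL^{-k}\Big)\leq e^aq^r.
\]
\end{lemma}

\begin{proof}
Let $\sigma_k:=\inf\{t:|\omega_t-\omega_0|\geq L^{-k}\}$ and $j:=j(1)$. By Theorem \ref{T:known}(a), there is $\delta>0$ such that $\bP^{(n+j)}_y(\theta^j\sigma_j\geq\delta)\geq1/2$ for all $n\geq0$ and $y\in F_{n+j}$. Apply Lemma \ref{L:pattern} with $r=1$ to a $k$-cell containing $x$. It shows that $\theta^k\sigma_k$ under $\bP^{(n+k)}_x$ has the law of $\theta^j\sigma_j$ under $\bP^{(n+j)}_y$ for some $y$. Hence
\[
\bE^{(n+k)}_x\big[\exp(-\theta^k\sigma_k)\big]\leq q:=(1+e^{-\delta})/2\qquad\text{for all }x\in F_{n+k}.
\]
Let $S$ be the time at which the path completes $r$ successive displacements of size $L^{-k}$. The strong Markov property gives $\bE^{(n+k)}_x[\exp(-\theta^kS)]\leq q^r$. On the event in the statement we have $\theta^kS\leq a$, so Markov's inequality finishes the proof.
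\end{proof}

\subsection{Proof of Proposition \ref{P:key}}

Take $q$ from Lemma \ref{L:tail}. Choose $r\in\N$ with $e^{As}q^r\leq\eta/3$, and let $j:=\max\{j(1),j(r)\}$. Let $k\geq j$ and $Q\in\sQ_k(F)$.

A path from $Q$ to $Q_z$ moves a distance at least $(|z|-1)L^{-k}$. By Lemma \ref{L:tail}, both probabilities in the proposition therefore lie in $[0,e^{As}q^{|z|-1}]$; for $|z|\leq1$ this is trivial. It remains to bound their difference by $\eta$.

By Lemma \ref{L:pattern}, there is a $j$-cell $Q'$ such that, for every $n$, the processes $Y^{n,Q}$ and $Y^{n,Q'}$ with initial law $\mu_n$ agree in law until they leave $(-r,r+1)^d$. By Lemma \ref{L:tail}, they leave by time $As$ with probability at most $\eta/3$. Hence
\begin{equation}\label{e:transfer}
\big|p^n_{s\alpha_{n+j}}(Q,z)-p^n_{s\alpha_{n+j}}(Q',z)\big|\leq\eta/3\qquad\text{for all }n\geq0\text{ and }z\in\Z^d.
\end{equation}
At the fixed level $j$, \eqref{e:stat} with $t=s\theta^{-j}$ gives
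\[
\lim_{n\to\infty}p^n_{s\alpha_{n+j}}(Q',z)=\bP\big(\omega_{s\theta^{-j}}\in Q'_z\bigm|\omega_0\in Q'\big).
\]
These probabilities vanish unless $Q'_z$ is a $j$-cell, so only finitely many pairs $(Q',z)$ matter. Thus there is $n_0$ such that
\[
\big|p^n_{s\alpha_{n+j}}(Q',z)-p^{n'}_{s\alpha_{n'+j}}(Q',z)\big|\leq\eta/3
\]
for all $n,n'\geq n_0$, $Q'\in\sQ_j(F)$ and $z\in\Z^d$. Combine this with \eqref{e:transfer} for $n$ and for $n'$. \qed

\section{Convergence of processes and resistances}\label{sec4}

\subsection{The time scales}

\begin{proof}[Proof of Theorems \ref{T:1.1} and \ref{T:1.3}]
We show that $(\alpha_n)$ converges. By regularity, $\sF\cap C(F)$ contains a nonconstant function $f$. Normalize it so that $\sE(f)=1$, and extend it continuously to $F_0$. Fix $s>0$ and put $t_k:=s\theta^{-k}$. By dominated convergence, there is $\eta>0$ with
\begin{equation}\label{e:eta}
\sum_{z\in\Z^d}(1+|z|)^{d_f+d_w}\min\big\{\eta,\ e^{As}q^{|z|-1}\big\}\leq1.
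\end{equation}
Take $j$ and $n_0$ from Proposition \ref{P:key}, and fix $n\geq n_0$.

\medskip
\noindent\textbf{Step 1: a bound at small times.} Fix $k\geq j$. For every $l\geq0$ and $a>0$,
\[
D^{(l+k)}_{a\theta^{-k}}\big(f^{[k]}\big)=\frac12\sum_{z\in\Z^d}m^{-k}\sum_{Q:\ Q,Q_z\in\sQ_k(F)}p^l_a(Q,z)\big([f]_Q-[f]_{Q_z}\big)^2 .
\]
So for all $n'\geq n_0$,
\begin{equation}\label{e:compare}
\begin{aligned}
D^{(n+k)}_{\alpha_{n+j}t_k}\big(f^{[k]}\big)&\leq D^{(n'+k)}_{\alpha_{n'+j}t_k}\big(f^{[k]}\big)+C\theta^{-k}\\
&\leq\max\Big\{1,\frac{\alpha_{n'+j}}{\alpha_{n'+k}}\Big\}\,D^{(n'+k)}_{\alpha_{n'+k}t_k}\big(f^{[k]}\big)+C\theta^{-k}.
\end{aligned}
\end{equation}
The first line uses Proposition \ref{P:key}, \eqref{e:avg2} and \eqref{e:eta}, and the second uses (D2).

Let $n'\to\infty$. We have $\liminf_{n'}\alpha_{n'+j}/\alpha_{n'+k}\leq1$. Indeed, otherwise $k>j$ and the sequence $(\alpha_i)$ would tend to $0$ along a progression of step $k-j$. Moreover, by \eqref{e:stat}, (D1), (D3) and \eqref{e:avg1},
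\begin{align*}
\lim_{n'\to\infty}D^{(n'+k)}_{\alpha_{n'+k}t_k}\big(f^{[k]}\big)=D_{t_k}\big(f^{[k]}\big)
&\leq\big(D_{t_k}(f)^{1/2}+\|f-f^{[k]}\|_{L^2(\mu)}\big)^2\\
&\leq\big(\sqrt s+\sqrt C\big)^2\theta^{-k}.
\end{align*}
Therefore \eqref{e:compare} yields, for every $k\geq j$,
\begin{equation}\label{e:small}
D^{(n+k)}_{\alpha_{n+j}t_k}\big(f^{[k]}\big)\leq\kappa(s)\,t_k,\qquad\text{where }\ \kappa(s):=\frac{(\sqrt s+\sqrt C)^2+C}{s}.
\end{equation}

\medskip
\noindent\textbf{Step 2: passage to times of order one.} Fix $t>0$. For large $k$ we have $\alpha_{n+j}t_k\leq\alpha_{n+k}t$, so (D2) and \eqref{e:small} give
\[
\frac{D^{(n+k)}_{\alpha_{n+k}t}\big(f^{[k]}\big)}{\alpha_{n+k}\,t}\leq\frac{D^{(n+k)}_{\alpha_{n+j}t_k}\big(f^{[k]}\big)}{\alpha_{n+j}\,t_k}\leq\frac{\kappa(s)}{\alpha_{n+j}} .
\]
Let $k\to\infty$. Since $f$ is uniformly continuous on $F_0$, we have $\|f^{[k]}-f\|_{L^2(\mu_{n+k})}\to0$. By (D1) and \eqref{e:stat}, the numerator on the left tends to $D_t(f)$. Hence
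\[
\alpha_{n+j}\,\frac{D_t(f)}t\leq\kappa(s)\liminf_{i\to\infty}\alpha_i .
\]
As $t\downarrow0$, $D_t(f)/t\to\sE(f)=1$. Since $n\geq n_0$ was arbitrary, we obtain
\[
\limsup_{i\to\infty}\alpha_i\leq\kappa(s)\liminf_{i\to\infty}\alpha_i .
\]
The constant $C$ is that of Lemma \ref{L:avg} and does not depend on $s$, so $\kappa(s)\to1$ as $s\to\infty$. Thus $(\alpha_n)$ has a limit $c_0\in(0,\infty)$.

\medskip
Theorem \ref{T:1.1} now follows from Definition \ref{D:1.2}, because $(b,\omega)\mapsto(\omega_{t/b})_{t\geq0}$ is continuous on $(0,\infty)\times C([0,\infty);\R^d)$. That theorem determines $c_0$, since $D_t(f)$ is strictly increasing in $t$. So all normalizing sequences have the same limit. The Mosco convergence in Theorem \ref{T:1.3} follows from Lemma \ref{L:mosco}.
\end{proof}

\subsection{The resistances}

We must check that boundary values are not lost in the limit. Almost surely, $X^{(n)}$ reaches $\{x_1=0\}\cup\{x_1=1\}$. Let $h_n(x)$ be the probability, starting from $x\in F_n$, that it reaches $\{x_1=1\}$ first. Then $h_n$ is the harmonic extension of the values that any admissible function takes on these two faces. By the Dirichlet principle \cite[Theorem 4.6.5]{FOT}, harmonic extension does not increase energy, so
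\begin{equation}\label{e:dirichlet}
\sE^{(n)}(h_n)\leq R_n^{-1}.
\end{equation}
The next proof is a simple instance of the reflection method of \cite{BB1,BB4}.

\begin{lemma}\label{L:bdry}
Let $\beta:=\log2/\log L$. For all $n\geq0$ and $x\in F_n$,
\begin{equation}\label{e:bdry}
1-2(1-x_1)^\beta\leq h_n(x)\leq2x_1^\beta .
\end{equation}
\end{lemma}

\begin{proof}
For $k\geq0$, let $M_k:=\sup\{h_n(x):x\in F_n,\ x_1\leq L^{-k}\}$. The set $F_n$ is a union of sets $\Psi_Q(F_{\max\{n-k,0\}})$ with $Q\in\sQ_k$, and by (SC1) each of them has all the symmetries of its cube. Hence the slab $F_n\cap\{0<x_1<L^{-k}\}$ is symmetric about the hyperplane $\{x_1=L^{-k}/2\}$.

Started on this hyperplane, $X^{(n)}$ is equally likely to leave the slab on either side. So $h_n\leq M_k/2$ on the hyperplane. A path from $\{x_1\leq L^{-k-1}\}$ to $\{x_1=1\}$ must cross the hyperplane, and the strong Markov property gives $M_{k+1}\leq M_k/2$. Thus $M_k\leq2^{-k}$, which implies the upper bound. The lower bound follows from the symmetry $x_1\mapsto1-x_1$.
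\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1.4}]
Let $0<\eps<1/2$. Suppose that $u$ is continuous and of finite energy, on $F$ or on $F_n$, and that
\begin{equation}\label{e:almost}
u<\eps\ \text{ where }x_1=0,\qquad u>1-\eps\ \text{ where }x_1=1 .
\end{equation}
Truncating $(u-\eps)/(1-2\eps)$ to $[0,1]$ gives an admissible function whose energy is at most $(1-2\eps)^{-2}$ times that of $u$. In particular, by regularity there are admissible functions on $F$, so $R^{-1}<\infty$.

Let $f$ be admissible on $F$, and extend it continuously to $F_0$. By the Feller property, $P_tf$ satisfies \eqref{e:almost} for some $t>0$. The compact sets $F_n$ decrease to $F$, so the first part of \eqref{e:semi} shows that $P^{(n)}_{\alpha_nt}f$ satisfies \eqref{e:almost} for large $n$. The second part then gives $\limsup_n\alpha_nR_n^{-1}\leq(1-2\eps)^{-2}\sE(f)$. As $\eps$ and $f$ are arbitrary,
\begin{equation}\label{e:upper}
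\limsup_{n\to\infty}\alpha_nR_n^{-1}\leq R^{-1}.
\end{equation}

For the reverse bound, take a subsequence along which $\alpha_nR_n^{-1}$ tends to its lower limit and the measures $h_n\mu_n$ converge weakly. Since $0\leq h_n\leq1$, the limit is $h\mu$ with $0\leq h\leq1$, and $h_n\to h$ weakly in the sense of Definition \ref{D:mosco}. By Lemma \ref{L:mosco} and \eqref{e:dirichlet},
\begin{equation}\label{e:lower}
\sE(h)\leq\liminf_{n\to\infty}\alpha_nR_n^{-1}.
\end{equation}
The two bounds in \eqref{e:bdry} are continuous functions of $x$, so $h$ satisfies them $\mu$-a.e. By the Feller property, $P_th$ then satisfies \eqref{e:almost} for small $t>0$. It is continuous by the strong Feller property, and $\sE(P_th)\leq\sE(h)$ by (D3). Hence $R^{-1}\leq(1-2\eps)^{-2}\sE(h)$. Letting $\eps\downarrow0$ and using \eqref{e:upper} and \eqref{e:lower}, we conclude that
\[
\lim_{n\to\infty}\alpha_nR_n^{-1}=R^{-1}=\sE(h).
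\]
The bounds \eqref{e:bdry} also show that $h$ is not $\mu$-a.e.\ constant, so $\sE(h)>0$. Since $\alpha_n\to c_0$, it follows that $R_n\to c_0R\in(0,\infty)$.
\end{proof}

\end{document}
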